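# Four-regular expanders of large girth on SLₙ(F_q), uniformly in n and q

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all but finitely many pairs $(n,q)$ with $n\ge3$, we construct two generators of $SL_n(\mathbb F_q)$ whose Cayley graph has girth at least $\frac1{120}n\log_2q$ and spectral gap at least an absolute constant. We also give explicit free pairs in $SL_n(\mathbb Z)$ whose reductions modulo $p$ are expanders of girth at least $\frac1{10}\log_{10}p$. The spectral gap and the threshold for $p$ are independent of $n$.

## 1. Introduction

For generators $A,B$ of a finite group $G$, the *girth* is the length of the shortest nontrivial reduced relation between them. If it is at least 3, the Cayley graph is simple and 4-regular, and this is its usual girth. The *gap* is $1-\lambda_2$, where $\lambda_2$ is the second largest eigenvalue of the normalized adjacency operator. A gap of at least $\varepsilon$ implies diameter $O_\varepsilon(\log|G|)$.

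### Previous results

Arzhantseva and Biswas [AB] gave, for each fixed $n$, explicit free pairs in $SL_n(\mathbb Z)$ that generate $SL_n(\mathbb F_p)$ for large $p$. Their Cayley graphs are expanders of girth at least $c_n\log p$ and diameter $O_n(\log p)$. This extends Margulis' construction for $n=2$ [M]. The girth constant, the gap and the threshold for $p$ all depend on $n$. The other best results known to me are as follows.

* **Bounded rank.** Random pairs in groups of Lie type of bounded rank have girth $\Omega(\log q)$ [GHSSV] and are expanding [BGGT]. They also have bounded diameter-to-girth ratio [LS]. Becker and Breuillard [BB] prove expansion for all generating sets, outside a small set of primes. These gaps depend on the rank.
* **Unbounded rank, expansion.** Kassabov [K] made the groups $SL_n(\mathbb F_q)$, $n\ge3$, into a single bounded-degree expander family; see also [KLN]. These results do not give growing girth. Whether all nonabelian finite simple groups are uniform expanders with *two* generators is recorded as open in [LSh].
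* **Unbounded rank, girth.** Liebeck and Shalev [LS] proved that random Cayley graphs of classical groups of dimension $n$ have girth $\Omega(n)$. This gives no spectral gap.

### New results

Put $m=\max(1,\lceil n/3\rceil-1)$, so that $m\ge n/6$. Section 2 attaches to each $m\times m$ matrix $X$ an explicit pair $A,B$ of $n\times n$ matrices of determinant 1.

**Theorem 1.** *There are absolute constants $\varepsilon,C>0$ and $Q_0>C^3$ with the following property. Let $n\ge3$, let $q$ be any prime power, and suppose $Q:=q^m\ge Q_0$. For all but a fraction $CQ^{-1/3}$ of the monic irreducible $f\in\mathbb F_q[x]$ of degree $m$, the pair $A,B$ attached to the companion matrix of $f$ generates $SL_n(\mathbb F_q)$, and*
$$\operatorname{girth}\ge\frac{n\log_2q}{120},\qquad \operatorname{gap}\ge\varepsilon,\qquad \operatorname{diam}\le Cn^2\log q .$$

Only finitely many pairs $(n,q)$ are excluded. For $n=2$, pairs with bounds of this form exist by [GHSSV, BGGT].

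**Theorem 2.** *There are absolute constants $\varepsilon,C,p_0>0$ with the following property. For every $n\ge3$, the pair $A,B\in SL_n(\mathbb Z)$ attached to $X=10I_m$ freely generates a free group. For every prime $p\ge p_0$ its reduction generates $SL_n(\mathbb F_p)$, and*
$$\operatorname{girth}\ge\tfrac1{10}\log_{10}p,\qquad \operatorname{gap}\ge\varepsilon,\qquad \operatorname{diam}\le Cn^2\log p .$$

Theorem 2 gives the conclusions of the main theorem of [AB], for different explicit matrices, with every constant independent of the dimension. Theorem 1 goes further in two ways.

1. It gives a single 4-regular expander family whose girth tends to infinity whenever $|G|$ does. For example, it covers $SL_n(\mathbb F_2)$ as $n\to\infty$.
2. Its girth bound $\Omega(n\log q)$ is the product of the earlier bounds $\Omega(n)$ and $\Omega(\log q)$. To my knowledge this is new even without expansion. It gives diameter-to-girth ratio $O(n)$ and $\operatorname{diam}=O(\operatorname{girth}^2)$, with absolute constants.

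Both theorems pass to $PSL_n$ with a smaller girth constant. Indeed, gaps pass to quotients. If a nontrivial word evaluates to a scalar, its commutator with one of the generators is a nontrivial relation.

I do not obtain girth $\Omega(n^2\log q)$, which would bound the diameter-to-girth ratio independently of $n$. The graphs constructed for Theorem 1 have girth $\Theta(n\log q)$, because two fixed noncommuting words generate a subgroup of order at most $Q^8$.

### Method and credits

We twist a free pair in $SL_3(\mathbb Z[x])$ by a signed permutation matrix that commutes with the first generator. A subgroup of rank two is unaffected by the twist, and we show that it expands in $SL_3(\mathbb F_Q)$. Property (T) then transfers the gap to $SL_n(\mathbb F_q)$. For the girth, we show that a word of length $L$ is a relation for at most $2^{8L}$ polynomials $f$, whatever $n$ and $q$ are.

The use of elementary groups over matrix rings is Kassabov's idea [K]. Passing from expanding generators to a whole subgroup follows [KLN]. Expansion in $SL_3$ uses the Bourgain–Gamburd method, with a trace test for subfields as in [BGGT]. The function $\varphi$ in Section 4 is a counting quasimorphism of the kind studied by Brooks and Rolli. The girth estimate in Theorem 2 is Margulis' norm argument.

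## 2. The generators

Define elements of $SL_3(\mathbb Z[x])$ by
$$a=\begin{pmatrix}x^7&-1&0\\1&0&0\\0&0&1\end{pmatrix},\quad 
g=\begin{pmatrix}1&0&0\\1&1&0\\0&0&1\end{pmatrix},\quad 
h=\begin{pmatrix}1&x&1\\1&0&0\\-x&1&0\end{pmatrix},$$
$$b=gah,\qquad c=b^{-1}ab,\qquad d=cac^{-1}.$$
We have
$$a^{-1}=\begin{pmatrix}0&1&0\\-1&x^7&0\\0&0&1\end{pmatrix},\qquad 
h^{-1}=\begin{pmatrix}0&1&0\\0&x&1\\1&-1-x^2&-x\end{pmatrix}.$$

Write $n=3m+r$. Then $r\in\{1,2,3\}$ if $n\ge4$, and $(m,r)=(1,0)$ if $n=3$. Over any commutative ring, let $U$ be free with basis $e_0,\dots,e_{m-1}$, and let $Y$ be free with basis $y_1,\dots,y_r$. Put
$$V=U_1\oplus U_2\oplus U_3\oplus Y,$$
where each $U_i$ is a copy of $U$. Let $\pi_i$ be the projection onto $U_i$.

List the $e_j$ as $u_1,\dots,u_m$, taking first the even indices in increasing order and then the odd indices in decreasing order. Let $z$ be the identity on $U_1\oplus U_2$, and let it act on $U_3\oplus Y$ by
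$$u_1\mapsto u_2\mapsto\dots\mapsto u_m\mapsto y_1\mapsto\dots\mapsto y_r\mapsto(-1)^{m+r-1}u_1 .$$
Then $\det z=1$, and $z=1$ when $n=3$.

For $X\in\operatorname{End}(U)$ and $s\in SL_3(\mathbb Z[x])$, let $s(X)$ act on $U^3$ by substitution of $X$ for $x$, and trivially on $Y$. Its blocks commute, so its determinant is 1. Our generators are
$$A=a(X),\qquad B=z\,b(X).$$
The matrix $z$ commutes with $a(X)$ and $g(X)$. Hence
$$c(X)=B^{-1}AB,\qquad d(X)=B^{-1}AB\,A\,B^{-1}A^{-1}B. \tag{1}$$

### A factorization of words

Put $\iota(a)=\iota(b)=1$ and $\iota(a^{-1})=\iota(b^{-1})=2$. Set $D_a=a(X)$, $D_b=a(X)z$ and $D_{s^{-1}}=D_s^{-1}$. For each of the four letters $s$,
$$D_s=X^7\pi_{\iota(s)}+R_s, \tag{2}$$
where $R_s$ is a signed permutation matrix. It swaps $U_1$ and $U_2$ up to sign, and acts on $U_3\oplus Y$ as $1$ or $z^{\pm1}$.

Let $w=s_1\cdots s_L$ be a nonempty cyclically reduced word, with indices read modulo $L$. Since $B=g(X)D_bh(X)$, the matrix $w(A,B)$ is conjugate to
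$$W=D_{s_1}\gamma_1(X)\cdots D_{s_L}\gamma_L(X), \tag{3}$$
where $\gamma_i$ is given in the table. The last column is the entry $\eta_i$ of $\gamma_i$ in position $(\iota(s_i),\iota(s_{i+1}))$.

| $(s_i,s_{i+1})$ | $\gamma_i$ | $\eta_i$ |
|---|---|---|
| $(a,a)$; $(a^{-1},a^{-1})$ | $1$ | $1$; $1$ |
| $(a,b)$; $(a^{-1},b)$ | $g$ | $1$; $1$ |
| $(b^{-1},a)$; $(b^{-1},a^{-1})$ | $g^{-1}$ | $-1$; $1$ |
| $(b,a)$; $(b,a^{-1})$ | $h$ | $1$; $x$ |
| $(a,b^{-1})$; $(a^{-1},b^{-1})$ | $h^{-1}$ | $1$; $x$ |
| $(b,b)$ | $hg$ | $x+1$ |
| $(b^{-1},b^{-1})$ | $g^{-1}h^{-1}$ | $x-1$ |

Every $\eta_i$ has leading coefficient $\pm1$, and all entries of $\gamma_i$ have degree at most 2. Define
$$k(w)=7L+\sum_i\deg\eta_i,\qquad\text{so that}\quad 7L\le k(w)\le 8L .$$

## 3. Counting relations

Grade $P=\mathbb F_q[t_1,\dots,t_m]$ by $\deg t_i=i$, and give $x$ degree 1. The generic monic polynomial
$$\mathbf f=x^m+t_1x^{m-1}+\dots+t_m$$
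is homogeneous. Take $U=P[x]/(\mathbf f)$ with $e_j=x^j$, let $X$ be multiplication by $x$, and give the $y_i$ degree 0. Then $V$ is a graded free $P$-module.

Say that an endomorphism has *degree at most $j$* if it raises degrees by at most $j$. The operator $X$ is homogeneous of degree 1, so each $\gamma_i(X)$ has degree at most 2. By our ordering of the $u_i$, both $z$ and $z^{-1}$ have degree at most 2. Hence so does each $R_s$.

**Lemma 3.** *Let $w$ be nonempty and cyclically reduced. Put $k=k(w)$ and $\iota=\iota(s_1)$.*

1. *$\pi_\iota W\pi_\iota=\pm X^k\pi_\iota+(\text{an operator of degree}<k)$.*
2. *In every characteristic, the polynomial $\tau_w(x)=\operatorname{tr}w(a,b)$ has degree exactly $k$.*

*Proof.* Expand (3) using (2). The terms are indexed by the set $J$ of positions at which $R_{s_i}$ is chosen. The term $J=\emptyset$ contributes $X^{7L}\prod_i\eta_i(X)\,\pi_\iota$ to $\pi_\iota W\pi_\iota$. This has the stated form.

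Suppose $J\ne\emptyset$. If $i,i+1\notin J$, then $\gamma_i(X)$ stands between two projections and contributes degree at most $\deg\eta_i$. There are at most $2|J|$ other indices $i$, and each contributes at most $\deg\eta_i+2$. Each position in $J$ contributes at most 2 instead of 7. The term therefore has degree at most
$$k+4|J|-5|J|<k .$$
This proves part 1. The same expansion for the $3\times3$ matrices $a,b$, read cyclically inside the trace, proves part 2. ∎

**Proposition 4.** *Let $w$ be a nontrivial reduced word of length at most $L$. There are at most $2^{8L}$ monic $f\in\mathbb F_q[x]$ of degree $m$ whose companion matrix gives $w(A,B)=1$.*

*Proof.* We may assume that $w$ is cyclically reduced. Keep the notation of Lemma 3 and write
$$x^k\equiv\sum_{j=0}^{m-1}\rho_jx^j\pmod{\mathbf f},$$
where $\rho_j\in P$ is homogeneous of degree $k-j$. Apply $W-1$ to $e_0\in U_\iota$, and let $F_j\in P$ be the coefficient of $e_j\in U_\iota$ in the result. By Lemma 3,
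$$F_j=\pm\rho_j+(\text{terms of degree}<k-j).$$
The coefficient vector of each $f$ being counted is a common zero of the $F_j$. If $k<m$, then $F_k=\pm1$ and there is no common zero.

Suppose $k\ge m$. Over $\overline{\mathbb F}_q$, the $\rho_j$ all vanish exactly when $f$ divides $x^k$, that is, when $t_1=\dots=t_m=0$. So they form a homogeneous system of parameters of the polynomial ring $P$, and hence a regular sequence. The Hilbert series of $P/(\rho_0,\dots,\rho_{m-1})$ is therefore
$$\frac{\prod_{j=0}^{m-1}(1-T^{k-j})}{\prod_{i=1}^m(1-T^i)} .$$
Letting $T\to1$ shows that this quotient has dimension $\binom km$.

Monomials spanning this quotient also span $P/(F_0,\dots,F_{m-1})$. This follows by induction on degree, since modulo $F_j$ we can replace $\rho_j$ by terms of lower degree. By the Chinese remainder theorem, the $F_j$ have at most $\binom km\le2^k\le2^{8L}$ common zeros. ∎

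## 4. Expansion in SL₃(F_Q)

Put $Q=q^m$ and, from now on, $L=\lfloor\frac1{20}\log_2Q\rfloor$. Call $\theta\in\mathbb F_Q$ *good* if $\mathbb F_q(\theta)=\mathbb F_Q$ and every nontrivial reduced word $w$ in $a,b$ of length at most $L$ satisfies the following.

* **(G1)** $w(A,B)\ne1$, where $X$ is the companion matrix of the minimal polynomial of $\theta$ over $\mathbb F_q$.
* **(G2)** $\tau_w(\theta)\tau_{w^{-1}}(\theta)$ lies in no proper subfield of $\mathbb F_Q$.
* **(G3)** If $\deg\tau_w\ne\deg\tau_{w^{-1}}$, then $\tau_w(\theta)\ne\tau_{w^{-1}}(\theta)$.

There are at most $4^L\le Q^{1/10}$ such words. The proper subfields together have at most $2\sqrt Q$ elements. By Lemma 3, $\tau_w\tau_{w^{-1}}$ is nonconstant of degree at most $16L$. Using Proposition 4 for (G1), the number of $\theta$ that are not good is at most
$$2\sqrt Q+4^L\bigl(m2^{8L}+32L\sqrt Q+8L\bigr)=O(Q^{2/3}). \tag{4}$$

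**Proposition 5.** *There is an absolute $\varepsilon_0>0$ such that, for $Q$ larger than an absolute constant and $\theta$ good, $a(\theta)$ and $d(\theta)$ generate $SL_3(\mathbb F_Q)$ with gap at least $\varepsilon_0$.*

We use two published results.

**The Bourgain–Gamburd criterion** ([BGGT, §3], including the quasirandomness and product theorems stated there). Let $H=SL_3(\mathbb F_Q)$ have a symmetric generating set of size 4. Suppose that, for some even $\ell\le\Lambda\log|H|$, the $\ell$-step random walk gives every proper subgroup probability less than $|H|^{-\kappa}$. Then the gap is at least a positive constant depending only on $\kappa,\Lambda>0$.

**Subgroups of $SL_3(\mathbb F_Q)$** (Mitchell and Hartley; see [BHR, Tables 8.3 and 8.4]). Every proper subgroup satisfies at least one of the following.

* It fixes a line or a plane.
* It has an abelian normal subgroup of absolutely bounded index.
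* Up to conjugacy in $GL_3$ and scalars, it lies in $SO_3(\mathbb F_Q)$ with $Q$ odd.
* Up to conjugacy in $GL_3$ and scalars, it lies in $GL_3$ of a proper subfield or in a unitary group.

Consequently there is an absolute integer $N\ge1$ such that every proper subgroup $M$ satisfies one of these two conditions.

* **(I)** Every element of the commutator subgroup of $\langle\sigma^N:\sigma\in M\rangle$ has eigenvalue 1.
* **(II)** For every $\sigma\in M$, the product $\operatorname{tr}\sigma\cdot\operatorname{tr}\sigma^{-1}$ lies in a proper subfield.

The first three cases give (I), on taking $N$ divisible by all the bounded indices. The last gives (II): scalars cancel in the product, and for a unitary matrix the product is a norm.

For $\sigma\in SL_3$ we have $\det(\sigma-1)=\operatorname{tr}\sigma-\operatorname{tr}\sigma^{-1}$. So $\sigma$ has eigenvalue 1 exactly when these two traces agree.

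Let $F$ be the free group on the letters $a,d$, mapped to $SL_3(\mathbb F_Q)$ by evaluation at a good $\theta$.

**Lemma 6.** *Suppose a subgroup $\Delta\le F$ contains three reduced words of length at most $\ell$ with distinct first letters, where $252N\ell\le L$. Then $\Delta$ maps onto $SL_3(\mathbb F_Q)$.*

*Proof.* **Step 1: a degree formula.** A cyclically reduced $v\in F$ involving both generators is, up to rotation, $a^{i_1}d^{j_1}\cdots a^{i_t}d^{j_t}$ with nonzero exponents. Let $\varphi(v)$ be the number of positive exponents minus the number of negative exponents. In the letters $a,b$, this is the cyclically reduced word
$$\prod_{\nu=1}^t a^{i_\nu}\,b^{-1}ab\;a^{j_\nu}\,b^{-1}a^{-1}b .$$
By the table, $\sum\deg\eta_i$ is twice the number of negative exponents among the $i_\nu,j_\nu$. Lemma 3, applied to $v$ and $v^{-1}$, gives
$$\deg\tau_{v^{-1}}-\deg\tau_v=2\varphi(v). \tag{5}$$

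We can compute $\varphi(v)$ by summing $\psi(s,s')$ over cyclically consecutive letters of $v$, where
$$\psi(s,s)=0,\qquad \psi(s,s')=\tfrac12(\operatorname{sgn}s+\operatorname{sgn}s')\quad(s\ne s').$$
Here $\operatorname{sgn}$ is the exponent of a letter. Note that $\psi(s'^{-1},s^{-1})=-\psi(s,s')$.

**Step 2: a word with $\varphi\neq0$.** Label the three first letters so that $s_1\in\{a,d\}$, $s_2=s_1^{-1}$, and $s_3$ is the other generator or its inverse. Let $\alpha_i$ be a shortest element of $\Delta$ beginning with $s_i$.

For $i\ne j$, the word $\alpha_j$ is not a suffix of $\alpha_i$. Otherwise $\alpha_i\alpha_j^{-1}$ would be a shorter element beginning with $s_i$. Thus the reduced form of $\beta_{ij}=\alpha_i\alpha_j^{-1}$ begins with $s_i$ and ends with $s_j^{-1}$.

For each $i$, choose $j,k$ with $\{i,j,k\}=\{1,2,3\}$. The product $\beta_{ij}\beta_{ki}\beta_{ji}$ has no cancellation. So the reduced form of
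$$\lambda_i=(\beta_{ij}\beta_{ki}\beta_{ji})^N$$
begins with $s_i$, ends with $s_i^{-1}$, and has length at most $6N\ell$. It follows that
$$v=\lambda_1\lambda_2\lambda_3\lambda_1^{-1}\lambda_2^{-1}\lambda_3^{-1}$$
is cyclically reduced as written. Its length in $a,b$ is at most $7\cdot36N\ell\le L$.

The contributions to $\varphi(v)$ from inside $\lambda_i$ and $\lambda_i^{-1}$ cancel. The six junctions give
$$\varphi(v)=2\bigl(\psi(s_1^{-1},s_2)+\psi(s_2^{-1},s_3)+\psi(s_3^{-1},s_1)\bigr)
=0+(1+\operatorname{sgn}s_3)+(1-\operatorname{sgn}s_3)=2 .$$

**Step 3: conclusion.** Let $M$ be the image of $\Delta$. The matrix $v(\theta)$ lies in the commutator subgroup of $\langle\sigma^N:\sigma\in M\rangle$. By (5) and (G3) it does not have eigenvalue 1, so (I) fails. By (G2) applied to $v$, (II) fails. Hence $M$ is not proper. ∎

*Proof of Proposition 5.* Generation follows from Lemma 6 with $\Delta=F$. Let $\ell$ be the largest even integer at most $L/(504N)$. Fix a proper subgroup $M$ with preimage $\Delta\le F$. Let $\Sigma$ be the set of reduced words of length at most $\ell$ in $\Delta$.

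We claim that for every nonempty reduced word $u$, at most two of its three one-letter extensions are prefixes of words in $\Sigma$.

Suppose instead that $uT_1,uT_2,uT_3\in\Sigma$ are reduced as written, and that the $T_i$ have distinct first letters. Put $T_0=u^{-1}$. The four words $T_0,\dots,T_3$ have distinct first letters, and every $T_iT_j^{-1}$ lies in $u^{-1}\Delta u$. Choose $T_j$ shortest. For $i\neq j$, the word $T_i$ is not a suffix of $T_j$, so $T_iT_j^{-1}$ begins with the first letter of $T_i$. Lemma 6, applied with $2\ell$, shows that $u^{-1}\Delta u$ maps onto the whole group. This contradiction proves the claim.

Hence $\Sigma$ contains at most $4\cdot2^{j-1}$ of the $4\cdot3^{j-1}$ reduced words of length $j\ge1$. Let $Z_\ell$ be simple random walk on $F$ after $\ell$ steps. Conditional on its length it is uniformly distributed, so
$$\Pr(Z_\ell\in\Delta)\le\tfrac32\,\mathbb E\bigl[(2/3)^{|Z_\ell|}\bigr]\le\tfrac32(7/8)^\ell .$$
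For the last inequality, one step multiplies $(2/3)^{|Z|}$ in expectation by $\frac34\cdot\frac23+\frac14\cdot\frac32=\frac78$ away from the identity, and by $\frac23$ at the identity.

Since $\ell$ is comparable to $\log Q$ and $Q\le|SL_3(\mathbb F_Q)|\le Q^8$, the Bourgain–Gamburd criterion applies with absolute constants. ∎

## 5. From SL₃ to SLₙ

Work over $\mathbb F_q$. Let $G=SL(V)$, and let $H_0=SL_3(\mathbb F_q)\otimes I_m$, acting trivially on $Y$. For a vector $\xi$ in a unitary representation of $G$ and a subset $\Sigma\subseteq G$, put
$$\delta(\Sigma)=\max_{\sigma\in\Sigma}\|\sigma\xi-\xi\| .$$
Displacement is subadditive under products and unchanged by inversion.

We use the theorem of Ershov and Jaikin-Zapirain [EJ]: for every finitely generated associative unital ring $R$, the group $EL_3(R)$ generated by the elementary matrices has property (T).

**Proposition 7.** *There is an absolute $C_1$ such that $\delta(G)\le C_1\delta(H_0\cup\{z\})$.*

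*Proof.* For $n=3$ we have $G=H_0$, so assume $r\ge1$. Call an element *controlled* if its displacement is at most an absolute constant times $\delta(H_0\cup\{z\})$.

Write $E_{ij}(T)$ for the elementary block matrix with block $T:U_j\to U_i$, and $[\sigma,\sigma']=\sigma\sigma'\sigma^{-1}\sigma'^{-1}$.

**Step 1: some bounded words.** Define $S\in\operatorname{End}(U)$ by $Su_i=u_{i+1}$ for $i<m$ and $Su_m=0$. Let $\chi$ be the coordinate functional of $u_m\in U_1$. Then
$$zE_{31}(1)z^{-1}=E_{31}(S)\,(1+y_1\otimes\chi).$$
The second factor commutes with $E_{23}(1)$, so
$$[E_{23}(1),\,zE_{31}(1)z^{-1}]=E_{21}(S).$$
Conjugating by signed permutation matrices in $H_0$ gives every $E_{ij}(S)$. We then obtain $1+y_1\otimes\chi$. Conjugating this by $z^{i-1}$ gives $1+y_i\otimes\chi$ for $i\le r$.

All these elements are words of bounded length in $H_0\cup\{z^{\pm1}\}$, and this set is closed under transposition. So these elements and their transposes are controlled.

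**Step 2: the subgroup $G'=SL(U^3)$.** Let $\omega$ generate $\mathbb F_q^\times$. The elements $S^i(1-SS^{\mathsf T})(S^{\mathsf T})^j$, for $0\le i,j<m$, are the matrix units. Thus $\omega,S,S^{\mathsf T}$ generate the ring $\operatorname{Mat}_m(\mathbb F_q)$. This gives a surjection
$$EL_3(\mathbb Z\langle X_1,X_2,X_3\rangle)\longrightarrow EL_3(\operatorname{Mat}_m(\mathbb F_q))=G'.$$
The source is one fixed group with property (T). It is generated by the $E_{ij}(1)$ and $E_{ij}(X_k)$, whose images are controlled. Hence $\xi$ lies within $O(\delta(H_0\cup\{z\}))$ of a $G'$-fixed vector, and all of $G'$ is controlled.

**Step 3: the remaining coordinates.** Put
$$N^+=1+\operatorname{Hom}(U^3,Y),\qquad N^-=1+\operatorname{Hom}(Y,U^3).$$
The group $G'$ is transitive on the nonzero vectors of $U^3$, and on the nonzero functionals. So each element of $N^\pm$ is a product of at most three $G'$-conjugates of transvections from Step 1, and is controlled.

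It remains to check that $G=N^-N^+N^-N^+G'$. Let $\sigma\in G$, and write its restriction to $Y$ as $(T,D):Y\to U^3\oplus Y$. The map $D$ is injective on $\ker T$. Since $\dim U^3\ge r$, there is $T':Y\to U^3$ that is injective on $D(\ker T)$ and whose image meets $\operatorname{im}T$ trivially. Then $T+T'D$ is injective.

Thus left multiplication by an element of $N^-$ makes $T$ injective. An element of $N^+$ then makes $D=1$, and an element of $N^-$ makes $T=0$. The resulting matrix fixes $Y$ pointwise, so it lies in $N^+G'$. ∎

**Corollary 8.** *Suppose two words of length at most 7 in $A,B$ generate a subgroup $H\le G$ with gap at least $\varepsilon_0\in(0,1]$. Suppose also that $H$ contains $H_0$ and $b(X)$. Then $A,B$ generate $G$ with gap at least $\varepsilon_0/C_2$, where $C_2$ is absolute.*

*Proof.* Let $\xi\in\ell^2(G)$ be a unit vector orthogonal to the constants, and put $\delta_0=\delta(\{A,B\})$. The averaging operator $\mathcal M$ of a pair $\sigma_1,\sigma_2$ satisfies
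$$\langle(1-\mathcal M)\xi,\xi\rangle=\tfrac14\bigl(\|\sigma_1\xi-\xi\|^2+\|\sigma_2\xi-\xi\|^2\bigr). \tag{6}$$
Applied to the generators of $H$, this shows that $\xi$ is within $7\delta_0/\sqrt{2\varepsilon_0}$ of an $H$-fixed vector. Hence $\delta(H)\le10\delta_0/\sqrt{\varepsilon_0}$.

Since $z=B\,b(X)^{-1}$, Proposition 7 gives $\delta(G)\le11C_1\delta_0/\sqrt{\varepsilon_0}$. The average of $\sigma\xi$ over $G$ is zero, so $\delta(G)\ge1$. Therefore $\delta_0^2\ge\varepsilon_0/(121C_1^2)$. Now (6), applied to $A,B$, gives the gap. A positive gap implies generation. ∎

## 6. Proofs of the theorems

### Proof of Theorem 1

Each monic irreducible polynomial of degree $m$ has $m$ roots in $\mathbb F_Q$. By (4), all but a fraction $O(Q^{-1/3})$ of these polynomials have a good root $\theta$. Fix such an $f$. By (G1), the girth is at least
$$L+1>\frac{m\log_2q}{20}\ge\frac{n\log_2q}{120}.$$

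Identify $U$ with $\mathbb F_Q$ by $e_j=\theta^j$, so that $X$ is multiplication by $\theta$. By (1), $a(X)$ and $d(X)$ are words of length at most 7 in $A,B$. By Proposition 5 they generate $H=SL_3(\mathbb F_Q)$ with an absolute gap. This group contains $H_0$ and $b(X)$. Corollary 8 gives generation and an absolute gap for $SL_n(\mathbb F_q)$, and the diameter bound follows. ∎

Conditions (G1)–(G3) can be checked directly. So a suitable $f$ can also be found deterministically, in time $Q^{O(1)}=|G|^{O(1/n)}$.

### Proof of Theorem 2

Now $X=10I_m$, and we use Euclidean norms on $V\otimes\mathbb R$.

**Freeness.** We have $\|g(X)^{\pm1}\|\le2$ and $\|h(X)^{\pm1}\|\le102$. Thus $\|\gamma_i(X)\|\le204$. Also $|\eta_i(10)|\ge1$. For $j=1,2$ put
$$\mathcal C_j=\{\xi\ne0:\ \|\xi-\pi_j\xi\|\le\|\pi_j\xi\|/500\}.$$
In (3), write $j=\iota(s_i)$ and $j'=\iota(s_{i+1})$. If $\xi\in\mathcal C_{j'}$ and $\|\pi_{j'}\xi\|=1$, then
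$$\|\gamma_i(X)\xi\|\le500,\qquad\|\pi_j\gamma_i(X)\xi\|\ge1-\tfrac{204}{500}>\tfrac12 .$$
By (2), the vector $\xi'=D_{s_i}\gamma_i(X)\xi$ satisfies
$$\|\pi_j\xi'\|\ge\tfrac12\cdot10^7-500>10^6,\qquad\|\xi'-\pi_j\xi'\|\le500 .$$
So $\xi'\in\mathcal C_j$. Iterating, $W$ strictly increases $\|\pi_{\iota(s_1)}\xi\|$ on $\mathcal C_{\iota(s_1)}$. Hence $W\ne1$, and $A,B$ are free generators.

**Girth.** The matrices $A^{\pm1},B^{\pm1}$ have norm at most $204(10^7+1)<3\cdot10^9$. If a nontrivial reduced word $w$ of length $\ell$ is a relation modulo $p$, then $w(A,B)-1$ is a nonzero integer matrix divisible by $p$. Thus
$$p\le(3\cdot10^9)^\ell+1\le10^{10\ell}.$$

**A fixed Zariski-dense subgroup.** Evaluate $a,b,c$ at $x=10$, and let $K=\langle a,c\rangle\le SL_3(\mathbb Z)$. This group does not depend on $n$. Modulo $10^7$, the third column of $b$ is $(0,1,0)^{\mathsf T}$ and the third row of $b^{-1}$ is $(100,1,-10)$. Hence
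$$c_{33}\equiv-100,\qquad(c^{-1})_{33}\equiv100\pmod{10^7}. \tag{7}$$

Both $a$ and $c$ have eigenvalues $\mu,\mu^{-1},1$, where $\mu>1$ is a quadratic irrational. The Zariski closure of $K$ is therefore generated by two one-dimensional tori, and is connected.

A proper nonzero $K$-invariant subspace of $\mathbb C^3$ would be spanned by eigenvectors of $a$. Taking its sum or intersection with its Galois conjugate, $K$ would preserve either the third coordinate axis or the plane of the first two coordinates. Then $c_{33}$ would be a rational eigenvalue of $c$, and so would equal 1. This contradicts (7), so $K$ is irreducible.

Up to conjugacy, the only proper connected algebraic subgroup of $SL_3(\mathbb C)$ acting irreducibly is $SO_3$. Suppose $K$ preserved a nondegenerate symmetric form. Invariance under $a$ would make the third axis orthogonal to the first two. Invariance under $c$ would then give $c_{33}=(c^{-1})_{33}$, again contradicting (7). So $K$ is Zariski dense.

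**Generation and expansion.** By [BV, Theorem 1], a fixed finite generating set of a Zariski-dense subgroup of $SL_3(\mathbb Z)$ generates $SL_3(\mathbb F_p)$ for all large $p$, with gap bounded away from zero. Applied to $a,c$, this gives absolute constants $p_0$ and $\varepsilon_0$.

By (1), for $p\ge p_0$ the words $A$ and $B^{-1}AB$ generate $H_0=SL_3(\mathbb F_p)\otimes I_m$ with gap at least $\varepsilon_0$. Since $X$ is scalar, $b(X)\in H_0$. Corollary 8 gives generation of $SL_n(\mathbb F_p)$ and an absolute gap, and the diameter bound follows. ∎

## References

[AB] G. Arzhantseva, A. Biswas, *Logarithmic girth expander graphs of $SL_n(\mathbb F_p)$*, arXiv:1803.09229.

[BB] O. Becker, E. Breuillard, *Uniform expansion in finite groups of Lie type*, arXiv:2608.00755.

[BGGT] E. Breuillard, B. Green, R. Guralnick, T. Tao, *Expansion in finite simple groups of Lie type*, J. Eur. Math. Soc. 17 (2015); arXiv:1309.1975.

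[BHR] J. Bray, D. Holt, C. Roney-Dougal, *The Maximal Subgroups of the Low-Dimensional Finite Classical Groups*, Cambridge University Press, 2013.

[BV] J. Bourgain, P. Varjú, *Expansion in $SL_d(\mathbb Z/q\mathbb Z)$, $q$ arbitrary*, Invent. Math. 188 (2012).

[EJ] M. Ershov, A. Jaikin-Zapirain, *Property (T) for noncommutative universal lattices*, Invent. Math. 179 (2010).

[GHSSV] A. Gamburd, S. Hoory, M. Shahshahani, A. Shalev, B. Virág, *On the girth of random Cayley graphs*, Random Structures Algorithms 35 (2009); arXiv:0707.1833.

[K] M. Kassabov, *Universal lattices and unbounded rank expanders*, Invent. Math. 170 (2007).

[KLN] M. Kassabov, A. Lubotzky, N. Nikolov, *Finite simple groups as expanders*, Proc. Natl. Acad. Sci. USA 103 (2006).

[LS] M. Liebeck, A. Shalev, *Girth, words and diameter*, arXiv:1903.00748.

[LSh] A. Lubotzky, Y. Shomroni, *Expansion in powers of simple groups of Lie type*, arXiv:2611.21492.

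[M] G. Margulis, *Explicit constructions of graphs without short cycles and low density codes*, Combinatorica 2 (1982).
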